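\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,cite}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Vout}{V_{\rm out}}
\newcommand{\D}{{\cal D}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\LARGE Shallow dark soliton past an obstacle\\[2mm] of arbitrary strength}

\vspace{1cm}
{\bf Abstract}
\end{center}

A dark soliton whose velocity $V$ is close to the speed of sound ($V=1$) is
sent onto an obstacle of finite extent in a one-dimensional Bose condensate.
The obstacle may have any shape, sign and strength. We prove from the
Gross-Pitaevskii equation that, as $V\to1$, the soliton is transmitted and
radiates the energy $\frac{4}{15}\Lambda^2(1-V^2)^{5/2}$ backwards and
$\frac{269}{23625}\Lambda^4(1-V^2)^{7/2}$ forwards. The length $\Lambda$ is
determined by the ground state, and the error bounds hold at all times after
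the collision. The first law extends a weak-obstacle formula of Bilas and
Pavloff to all orders in the potential. The second shows that their forward
exponent $9/2$ becomes $7/2$ for any fixed obstacle with $\Lambda\neq0$. For
repulsive barriers we also determine, uniformly in the barrier height, the
crossover from total transmission to total reflection.

\bigskip
\noindent PACS numbers: 03.75.Lm, 05.45.Yv, 05.60.Gg

\section{Introduction}

A dark soliton in a guided Bose-Einstein condensate \cite{DS} is a density
trough which travels without deformation at a subsonic velocity. When it meets
an obstacle it emits sound, loses energy and speeds up. The energy lost in one
collision is therefore a basic quantity for the transport of solitons along an
imperfect guide.

The motion near an impurity was described adiabatically in Ref.~\cite{Fra02},
and the emission was studied numerically in Ref.~\cite{Par03}. Bilas and
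Pavloff \cite{BP} computed the radiated field to first order in the potential
$U$ of the obstacle. They found that the emission is quenched when the velocity
$V$ of the soliton approaches the speed of sound, taken as unity. With
$\kappa=\sqrt{1-V^2}$ and $\hat U=\int U\,dz$, their backward and forward
energies behave as
\begin{equation}\label{BP}
E^-\simeq\frac4{15}\,\hat U^2\kappa^5 ,\qquad
E^+\simeq\frac2{35}\,\hat U^2\kappa^9 \qquad(\kappa\to0).
\end{equation}
Later analytical studies of the emission, both formal \cite{PFK,PK,Abl} and
rigorous \cite{HM}, also assume a weak or slowly varying perturbation. For a
point obstacle of any strength, the Cauchy problem and the stability of
standing solitons have been treated \cite{ILR}, but we know of no
nonperturbative result on the radiation of a moving soliton. More is known
about linear phonons. They cross even a high barrier with a probability that
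tends to one at long wavelength, an effect called anomalous tunneling
\cite{Kov,Dan,Kato}.

Here we remove the assumption that $U$ is small and expand in $\kappa$ instead.
We prove that the quenching occurs for every obstacle of finite extent, with
\begin{equation}\label{intro}
E^-\simeq\frac4{15}\,\Lambda^2\kappa^5 ,\qquad
E^+\simeq\frac{269}{23625}\,\Lambda^4\kappa^7 .
\end{equation}
The length $\Lambda$, defined in Eq.~(\ref{LC}), reduces to $\hat U$ for a weak
obstacle. The leading forward emission is thus of fourth order in $U$, which is
why it is absent from Eq.~(\ref{BP}). Our strategy has two precedents in the
theory of bright solitons. Holmer, Marzuola and Zworski \cite{HMZ} treat a fast
collision with an impurity as linear scattering and then extract the soliton
content of the outgoing waves. Martel and Merle \cite{MM} control a collision
by an approximate solution, and later times by monotonicity formulas.

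Section \ref{model} defines the model and the quantities to be computed. In
Section \ref{pert} we construct the field during the collision, with a bound on
the error. Section \ref{analysis} contains the two main results: the precise
form of Eq.~(\ref{intro}), in Eqs.~(\ref{main1})--(\ref{main3}), and the
crossover law (\ref{cross}) for opaque barriers. The appendixes supply the
stability of the approximate solution (\ref{appA}), the control of all later
times (\ref{appB}), and the properties of the eigenvalue that identifies the
outgoing soliton (\ref{appC}).

\section{The model}\label{model}

We measure lengths, energies and densities in units of the healing length, the
chemical potential and the density at infinity. After removal of the phase
$e^{-it}$, the condensate obeys
\begin{equation}\label{GP}
i\psi_t=-\tfrac12\psi_{zz}+\big(U+|\psi|^2-1\big)\psi .
\end{equation}
The potential $U$ is any finite real measure supported in $[-R,R]$, for
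instance an integrable function plus $\delta$ peaks. Let $f>0$ be the ground
state, with $f(\pm\infty)=1$. It is Lipschitz continuous. On each side of the
obstacle it is a $\tanh$, a $\coth$ or the constant 1, so that
$f-1=O(e^{-2|z|})$. As in Refs.~\cite{Fra02,BP} we put $\psi=f\phi$ and get
\begin{equation}\label{phi}
i\phi_t+\tfrac12\phi_{zz}-(|\phi|^2-1)\phi
=G\equiv-\frac{f'}{f}\,\phi_z+(f^2-1)(|\phi|^2-1)\phi ,
\end{equation}
with the conserved energy
\begin{equation}\label{E}
E=\frac12\int\Big\{f^2|\phi_z|^2+f^4(|\phi|^2-1)^2\Big\}\,dz .
\end{equation}
The soliton is launched from far away on the left:
\begin{equation}\label{init}
\phi(z,t_0)=\kappa\tanh[\kappa(z-Vt_0)]+iV ,\qquad t_0\le-T,\qquad
T\equiv\kappa^{-3/2}.
\end{equation}
The collision lasts a time of order $1/\kappa\ll T$, and $E=\frac43\kappa^3$ up
to an exponentially small term. By the standard theory of the Cauchy problem
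(see Ref.~\cite{ILR} for a $\delta$ peak), the solution is global and
$\phi(t)-\phi(t_0)$ stays in the Sobolev space $H^2$. This justifies the
integrations by parts below. We write $\|\cdot\|$ for the $L^2$ norm. Unless
otherwise stated, the constants implied by $O(\cdot)$ and $\lesssim$ depend
only on $U$.

Since $E$ is small, $|\phi|$ stays uniformly close to 1. We write
$\phi=ae^{iS}$, $v=S_z$, $\eta=a^2-1$ and $\rho=f^2a^2$, and obtain
\begin{equation}\label{hydro}
\rho_t+(\rho v)_z=0,\qquad v_t+\mu_z=0,\qquad
\mu=\frac{v^2}2+f^2\eta-\frac{(f^2a_z)_z}{2f^2a}.
\end{equation}
A free soliton centered at $\bar z$ has
$\eta_s=-\kappa^2\sech^2[\kappa(z-\bar z)]$ and $v_s=V\eta_s/(1+\eta_s)$. It is
a critical point of $E_0-VP$, where $P=\int\eta v\,dz$ and $E_0$ is the energy
(\ref{E}) for $f=1$.

To linear order $\mu=K(\rho-f^2)$, with
\begin{equation}
Kn=n-\frac1{4f^2}\big[f^2(n/f^2)'\big]' .
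\end{equation}
The operator $K$ is symmetric and coercive on $H^1$. By the Lax-Milgram lemma
it is invertible, and $K^{-1}$ preserves exponential decay at a small enough
rate. After subtracting the asymptotic behavior, one can also apply $K^{-1}$ to
a function that approaches a polynomial exponentially fast at each infinity.
The result is of the same type, each polynomial being acted on by the inverse
of $K_0=1-\frac14\partial_z^2$. In particular $g=K^{-1}1$ is the derivative of
the ground-state density with respect to the chemical potential. The obstacle
will enter our results through
\begin{equation}\label{LC}
L=\int\Big(\frac1{f^2}-1\Big)dz,\qquad C=\int(g-1)\,dz,\qquad
\Lambda=L-C,\qquad\tau=\frac{L+C}2 .
\end{equation}
Here $L$ is the excess phase drop per unit current and $C$ is the excess
compressibility. They play the roles of a series inductance and a shunt
capacitance in a transmission line.

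We identify the soliton in the usual way \cite{ZS}, as a bound state of the
Zakharov-Shabat problem. In scalar form this problem is
\begin{equation}\label{ZS}
\chi_z=i\zeta\chi+\phi\chi^* ,\qquad -1<\zeta<1 .
\end{equation}
For the field (\ref{init}) one has $\chi\propto i\sech[\kappa(z-Vt_0)]$ and
$\zeta=V$. We shall show that this eigenvalue can be followed continuously for
all $t$ and has a limit, which we call $\Vout$. We define $E^-(t)$ as the part
of the integral (\ref{E}) in $z<0$, and
\begin{equation}\label{defE+}
E^+(t)=E-E^-(t)-\tfrac43(1-\Vout^2)^{3/2}
\end{equation}
as the energy in $z>0$ that does not belong to the outgoing soliton.

\section{Perturbation theory}\label{pert}

We solve the continuity equation by writing $\rho=f^2+M_z$ and $\rho v=-M_t$.
The second of Eqs.~(\ref{hydro}) then becomes $F[M]=0$, where
\begin{gather}
F[M]=v_t+\mu_z=\D M+\partial_tv^{\rm nl}+\partial_z\mu^{\rm nl},\qquad
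\D=-f^{-2}\partial_t^2+\partial_zK\partial_z ,\label{F}\\
v^{\rm nl}=\frac{M_tM_z}{f^2\rho},\qquad
\mu^{\rm nl}=\frac{v^2}2+\frac{\eta\,(f^2\eta_z)_z}{4\rho}
+\frac{\eta_z^2}{8a^4}.\nonumber
\end{gather}
We write $F_0$ and $\D_0$ for the case $f=1$. The free soliton is the exact
solution $M=m(t-z/V)$ of $F_0[M]=0$, with
\begin{equation}
m(t)=\kappa\tanh(\kappa Vt),\qquad m^{(j)}=O(\kappa^{j+1}).
\end{equation}

\subsection{Field near the obstacle}

Let $Z_0=1$, and define $Z_1,Z_2,Z_3$ by
\begin{equation}\label{Z}
KZ_1'=1,\qquad (KZ_2')'=Z_0/f^2,\qquad (KZ_3')'=Z_1/f^2 .
\end{equation}
As $z\to\pm\infty$, each $Z_j$ approaches a polynomial $Z_j^\pm$ exponentially
fast, together with all its derivatives. We fix the integration constants by
$Z_j^+=z^j/j!$. Integrating Eqs.~(\ref{Z}) across the obstacle gives
\begin{equation}\label{Zminus}
Z_1^-=z-C,\qquad Z_2^-=\frac{z^2}2-Lz+D_1,\qquad
Z_3^-=\frac{z^3}6-\frac{Cz^2}2+D_2z+D_3 ,
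\end{equation}
with constants $D_j$. These are not independent, because
\[
\big(KZ_3'-Z_1KZ_2'+Z_2\big)'=Z_2'KZ_1'-Z_1'KZ_2' .
\]
By the symmetry of $K$, the right side integrates to the boundary term
$\frac14(Z_1'Z_2''-Z_2'Z_1'')$, which has the same value at both infinities.
The bracket on the left tends to $-\frac14$ at $+\infty$ and to
$D_1+D_2-LC-\frac14$ at $-\infty$. Hence
\begin{equation}\label{DD}
D_1+D_2=LC .
\end{equation}

For a slowly varying function $h(t)$ we define the inner field
\begin{equation}\label{I}
I=\sum_{j=0}^3(-1)^jZ_j(z)\,h^{(j)}(t),\qquad\text{so that}\qquad
\D I=-\frac{Z_2h^{(4)}-Z_3h^{(5)}}{f^2}.
\end{equation}
The fields $I^\pm$ are defined in the same way with $Z_j^\pm$ in place of
$Z_j$. They obey the same identity with $f=1$.

\subsection{Reflected and transmitted parts}

On the two sides of the obstacle we take
\begin{equation}\label{outer}
M^-=m(t-z/V)+r(t+z),\qquad M^+=h(t-z/V),
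\end{equation}
with
\begin{equation}\label{hr}
h(t)=m(t-\tau)+\frac{\Lambda^2}8\,m''(t-\tau),\qquad
r=-\frac\Lambda2\,h'+\frac{D_1-D_2}2\,h'' .
\end{equation}
Since $\tau^2-\Lambda^2/4=LC$, we have
$m=h+\tau h'+\frac12LC\,h''+O(\kappa^4)$. Equation (\ref{DD}) then gives
\[
m+r=h+Ch'+D_1h''+O(\kappa^4),\qquad m-r=h+Lh'+D_2h''+O(\kappa^4).
\]
By Eq.~(\ref{Zminus}), these are the conditions for the Taylor expansion of
$M^-$ in $z$ to match $I^-$. The matching of $M^+$ with $I^+$ holds by
construction. More precisely,
\begin{equation}\label{b}
b^\pm\equiv M^\pm-I^\pm=c^\pm(t)+\beta(t)\,z+\tilde b^\pm,\qquad
\beta=(1-1/V)\,m' .
\end{equation}
Here $c^\pm$ and $\beta$ are $O(\kappa^4e^{-\kappa|t|})$, while $\tilde b^\pm$
and its $z$ derivatives are $O[\kappa^5(1+z^4)e^{2\kappa|z|-\kappa|t|}]$. Each
time derivative gains a factor $\kappa$. It is important that $\beta$ is the
same on both sides.

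Let $\vartheta_+$ be a smooth step, equal to 0 for $z\le R+1$ and to 1 for
$z\ge R+2$. Put $\vartheta_-(z)=\vartheta_+(-z)$ and
$\vartheta_0=1-\vartheta_+-\vartheta_-$. Our approximate solution is
\begin{equation}\label{Ma}
M_a=I+\vartheta_-b^-+\vartheta_+b^+ .
\end{equation}
The corresponding fields carry an index $a$. By Eqs.~(\ref{Z}) the functions
$Z_j'/f^2$ have two locally bounded derivatives, even if $U$ contains $\delta$
peaks. Thus $\eta_a$ with its first two $z$ derivatives, and $v_a$ with its
first one, are uniformly $O(\kappa^2)$.

\subsection{Size of the remainder}

In each of the fields (\ref{outer}) the soliton is an exact solution. The term
added to it is $O(\kappa^2)$ and solves the wave equation up to $O(\kappa^7)$.
Its dispersive term is $O(\kappa^6)$, and so is every nonlinear term in which
it appears. These terms are concentrated within a distance $1/\kappa$ of the
outgoing pulses, so that
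\begin{equation}\label{Fout}
\|\vartheta_\pm F_0[M^\pm]\|\lesssim\kappa^{11/2}\min(1,e^{\kappa t}).
\end{equation}

It remains to estimate $F[M_a]-\sum_\pm\vartheta_\pm F_0[M^\pm]$. Denote by
$O_j$ a function that is $O(\kappa^je^{-\gamma|z|-\kappa|t|})$ for some fixed
$\gamma>0$, and whose time derivative is smaller by a factor $\kappa$. The
linear terms are $\D I-\sum\vartheta_\pm\D_0I^\pm$, which is $O_5$ by
Eq.~(\ref{I}), and, for each sign,
\[
(\D\vartheta-\vartheta\D_0)b=(1-f^{-2})\vartheta b_{tt}
+\partial_z\big[K(\vartheta b)_z-\vartheta K_0b_z\big]+\vartheta'K_0b_z
=O_5+\partial_zO_4+\vartheta'\beta .
\]
Next, $v^{\rm nl}_a-\sum\vartheta_\pm v^{\rm nl}_\pm$ and
$\mu^{\rm nl}_a-\sum\vartheta_\pm\mu^{\rm nl}_\pm$ are $O_4$, where the index
$\pm$ refers to $M^\pm$ with $f=1$. On the support of $\vartheta_\pm'$ one has
$\mu^{\rm nl}_\pm=\frac12m'^2+O_5$. The nonlinear terms therefore contribute
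$O_5+\partial_zO_4+\frac12m'^2\sum\vartheta_\pm'$. The leftover terms combine
into a derivative,
\[
(\vartheta_+'+\vartheta_-')(\beta+\tfrac12m'^2)
=-\partial_z\big[\vartheta_0(\beta+\tfrac12m'^2)\big]=\partial_zO_4 .
\]
Altogether $F[M_a]=F_1+W_z$, with
\begin{equation}\label{res}
\|F_1\|+\|W_t\|+\kappa\|W\|\lesssim
\kappa^5e^{-\kappa|t|}+\kappa^{11/2}\min(1,e^{\kappa t}).
\end{equation}
\ref{appA} converts this into a bound on the exact solution:
\begin{equation}\label{err}
\|\eta-\eta_a\|_{H^1}+\|v-v_a\|\lesssim\kappa^4\qquad(t_0\le t\le T).
\end{equation}

\section{Analysis of the results}\label{analysis}

\subsection{Outgoing wave packets}

At $t=T$ both pulses have left the obstacle. Equations (\ref{outer}),
(\ref{hr}) and (\ref{err}) give
\begin{equation}\label{atT}
\begin{aligned}
\eta&=\eta_s+\delta\eta+r'(T+z)+O(\kappa^4),\\
v&=v_s+\delta\eta-r'(T+z)+O(\kappa^4),
\end{aligned}
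\qquad\quad\delta\eta=\frac{\Lambda^2}8\,\partial_z^2\eta_s .
\end{equation}
The errors are measured in the norms of Eq.~(\ref{err}), and the soliton is
centered at $V(T-\tau)$. The obstacle has thus delayed the soliton by $\tau$,
reflected a wave of norm $\|r'\|=O(\kappa^{5/2})$, and broadened the
transmitted pulse by a term of norm $\|\delta\eta\|=O(\kappa^{7/2})$.

The broadening has a simple origin. A Fourier component of wave number $q$ is
reflected with an amplitude of modulus $|\Lambda q|/2$, so its transmitted
amplitude is reduced by the factor $1-\Lambda^2q^2/8$. The resulting pulse no
longer has the shape of a soliton, and the mismatch is the forward radiation.

\subsection{Radiated energy}

Put $s(x)=\sech^2x$, so that $\int s'^2dx=\frac{16}{15}$ and
$\int s''^2dx=\frac{64}{21}$. From Eq.~(\ref{atT}),
\begin{equation}\label{E-T}
E^-(T)=\|r'\|^2+O(\kappa^{13/2})
=\frac{\Lambda^2}4\cdot\frac{16}{15}\,\kappa^5+O(\kappa^{13/2}).
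\end{equation}

To compute $E^+(T)$ we remove the reflected wave by multiplying $a-1$ and $v$
by $\vartheta_+$. The truncated field has $E_0=E-E^-(T)+O(\kappa^8)$, and its
eigenvalue differs from $\Vout$ by an exponentially small amount (\ref{appC}).
Up to $O(\kappa^8)$, $E^+(T)$ is therefore the value of the functional
\begin{equation}\label{func}
E_0-\tfrac43(1-\zeta^2)^{3/2}
\end{equation}
on a soliton perturbed by $\delta a=\frac12\delta\eta+O(\kappa^4)$ and
$\delta v=\delta\eta+O(\kappa^4)$. This functional vanishes on the soliton, and
so does its first variation (\ref{appC}). We need its second-order terms.

Let $\epsilon=\Lambda^2\kappa^2/8$. The terms of $E_0$ beyond first order are
\begin{equation}\label{E2}
\frac12\int(\delta a_z^2+\delta v^2+4\,\delta a^2)\,dz+O(\kappa^9)
=\frac{64}{21}\,\epsilon^2\kappa^3+O(\kappa^{15/2}).
\end{equation}
For the eigenvalue we write $\sqrt{1-\zeta^2}=\kappa k$. According to
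\ref{appC}, $k$ is an analytic function of $\kappa$ and of the rescaled fields
$(a-1)/\kappa^2$ and $v/\kappa^2$, taken in $L^2(dx)$ with
$x=\kappa(z-\bar z)$. At $\kappa=0$, $-k^2$ is the ground-state energy of a
Schr\"odinger operator. In the rescaled norm the perturbation is $O(\kappa^2)$
and the error on it is $O(\kappa^{5/2})$. Hence, up to $O(\kappa^{9/2})$, the
terms of $k^3$ beyond first order equal the $\epsilon^2$ term obtained from
\begin{equation}\label{Sch}
-y''-2(s+\epsilon s'')\,y=-k^2y,\qquad
-k^2=-1+\epsilon e_1+\epsilon^2e_2+\cdots
\end{equation}
Put $-y'/y=\tanh x+\epsilon\xi_1+\epsilon^2\xi_2+\cdots$. Since $s''=4s-6s^2$,
\[
\xi_1'-2\xi_1\tanh x=e_1+8s-12s^2,\qquad (s\xi_2)'=s\,(e_2+\xi_1^2).
\]
The first equation is solved by $\xi_1=-\frac4{15}(2+9s)\tanh x$ and
$e_1=\frac{16}{15}$. Integrating the second, with $u=\tanh x$, gives
\[
e_2=-\frac12\int s\,\xi_1^2\,dx
=-\frac8{225}\int_{-1}^1u^2(11-9u^2)^2du=-\frac{20672}{23625}.
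\]
The coefficient of $\epsilon^2$ in $\frac43k^3$ is
$\frac12e_1^2-2e_2=\frac{54784}{23625}$. Subtracting it from the coefficient in
Eq.~(\ref{E2}) leaves
\begin{equation}\label{E+T}
E^+(T)=\frac{64\cdot269}{23625}\,\epsilon^2\kappa^3+O(\kappa^{15/2}).
\end{equation}

The outgoing waves are nonlinear and could in principle send energy back across
the obstacle later on. We prove in \ref{appB} that this effect is negligible:
\begin{equation}\label{late}
E^-(t)=E^-(T)+O(\kappa^{15/2})\qquad\text{for all }t\ge T .
\end{equation}
Equations (\ref{E-T}), (\ref{E+T}) and (\ref{late}), together with the energy
balance (\ref{defE+}), give our first main result.

\medskip
{\sl For every obstacle $U$ there is a $\kappa_0>0$ such that, for
$\kappa<\kappa_0$, uniformly in the launching time $t_0\le-T$ and in $t\ge T$,}
\begin{align}
E^-(t)&=\frac4{15}\,\Lambda^2\kappa^5+O(\kappa^{13/2}),\label{main1}\\
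E^+(t)&=\frac{269}{23625}\,\Lambda^4\kappa^7+O(\kappa^{15/2}),\label{main2}\\
\Vout-V&=\frac1{15}\,\Lambda^2\kappa^4+O(\kappa^{11/2}).\label{main3}
\end{align}

\subsection{Weak and pointlike obstacles}

Since $Kf^2=f^2$, we have $g=f^2+K^{-1}(1-f^2)$, and therefore
$C=\int(g-1)(1-f^2)\,dz$. For a weak obstacle $C$ is thus of second order in
$U$, whereas $L=\hat U$ to first order. Equation (\ref{main1}) reduces to the
first of Eqs.~(\ref{BP}). The position shift $-\tau\simeq-\hat U/2$ also agrees
with Ref.~\cite{BP} at $V=1$.

For the forward energy, the limits $U\to0$ and $V\to1$ do not commute. The
second of Eqs.~(\ref{BP}) describes the coefficient of $U^2$. The leading term
of Eq.~(\ref{main2}) exceeds it when
$\kappa^2<\frac{269}{1350}\hat U^2$, for a weak obstacle. At any fixed $U$ with
$\Lambda\ne0$, the ratio $E^+/\kappa^9$ diverges like $\kappa^{-2}$.

For $U=\lambda\delta(z)$ and a chemical potential $\mu_\infty$, the ground state
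has $f(0)=\sqrt{\mu_\infty+\lambda^2/4}-\lambda/2$, and its excess particle
number is $2f(0)-2\sqrt{\mu_\infty}$. The derivative of this number at
$\mu_\infty=1$ is $C$, and direct integration gives $L=2/f(0)-2$. Hence
\begin{equation}\label{delta}
\Lambda=\lambda-1+\sqrt{\lambda^2+4}-\frac2{\sqrt{\lambda^2+4}} .
\end{equation}
As a check, $|\Lambda q|/2$ is the long-wave limit of the exact phonon
reflection amplitude given in Ref.~\cite{Pet}. The function (\ref{delta}) is
increasing and vanishes only at $\lambda=0$, so the forward exponent is $7/2$
for every $\delta$ scatterer. Unlike Eqs.~(\ref{BP}), the result is not even in
$\lambda$. For a strong barrier $\Lambda\simeq2\lambda$, and $E^-$ is four times
the perturbative value. For a deep well $\Lambda\to-1$, and the coefficient of
$\kappa^5$ saturates at $\frac4{15}$.

\subsection{Opaque barriers}\label{opaque}

The threshold $\kappa_0$ must depend on $U$, since an impenetrable wall
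reflects everything. We now locate the crossover. In this subsection $U\ge0$ is
arbitrary in $[-R,R]$ and may depend on $\kappa$, and $t_0=-T$. We put
$\ell=\kappa L/2$ and $B=[-R-1,R+1]$.

One has $0<f\le1$ everywhere and $f\ge\tanh(|z|-R)$ outside $B$. All estimates
outside $B$ are therefore uniform in $U$; in particular
$|\eta|\lesssim\kappa^{3/2}$ there. Inside $B$ the Cauchy-Schwarz inequality
gives
\begin{equation}\label{CS}
\int_B|\phi_z|\,dz\le\sqrt{2E(L+2R+2)} .
\end{equation}

Suppose first that $\ell\le\ell_0$, and let the constants depend only on $R$
and $\ell_0$. By Eq.~(\ref{CS}), $\sup_B|\eta|$ and $\int_B|v|\,dz$ are
$O(\kappa)$. Define incident, transmitted and reflected pulses by
\begin{equation}\label{filter}
u=-\kappa^2\sech^2\kappa t,\qquad \frac L2\,u_+'+u_+=u,\qquad u_-=u-u_+ ,
\end{equation}
with $u_+(-\infty)=0$. Their $j$th derivatives are
$O(\kappa^{2+j}e^{-c\kappa|t|})$ for some $c>0$. Since $\int u_+u_-\,dt=0$, we
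have $\|u_+\|^2+\|u_-\|^2=\|u\|^2=\frac43\kappa^3$.

Let $x(z)$ be smooth and odd, with $x=0$ on $B$ and $x'=1$ for $|z|\ge R+2$.
Let $\Gamma(z)=\int_z^{\pm\infty}(f^{-2}-1)\,dz'$ for $\pm z>0$. We compare the
solution with the current and chemical potential
\[
\begin{array}{lll}
\tilde\jmath=u(t-x)-u_-(t+x),\quad&\tilde\mu=u(t-x)+u_-(t+x)+u_+'(t)\Gamma
\quad&(z<0),\\[1mm]
\tilde\jmath=u_+(t-x),&\tilde\mu=u_+(t-x)+u_+'(t)\Gamma&(z>0).
\end{array}
\]
Both are continuous at $z=0$, by Eq.~(\ref{filter}). The defects
\[
d_1=f^2\tilde\mu_z+\tilde\jmath_t=(1-f^2x')\,\tilde\jmath_t-(1-f^2)\,u_+',
\qquad d_2=\tilde\mu_t+\tilde\jmath_z
\]
obey $|d_1|/f^2+|d_2|\lesssim\kappa^3e^{-|z|-c\kappa|t|}$; note that
$d_1=f^2u_+'$ in $B$. By Eqs.~(\ref{hydro}), the overlap
$X=\int(f^2\eta\,\tilde\mu+v\,\tilde\jmath)\,dz$ satisfies
\begin{equation}\label{X}
\dot X=\int\Big\{v\,d_1+f^2\eta\,d_2+\eta v\,f^2\tilde\mu_z
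+(\mu-f^2\eta)\,\tilde\jmath_z\Big\}dz .
\end{equation}
Energy conservation bounds the first two terms by
$O(\kappa^{9/2}e^{-c\kappa|t|})$. The third is $O(\kappa^5)$, because
$f^2\tilde\mu_z=O(\kappa^3)$ and $\int|\eta v|\,dz=O(\kappa^2)$. The fourth is
supported outside $B$. After one integration by parts it is bounded by a
multiple of
$\kappa^6+\kappa^{3/2}(\|\tilde\jmath_{zz}\|+\|f'\tilde\jmath_z\|)$, which is
$O(\kappa^5+\kappa^{9/2}e^{-c\kappa|t|})$. Hence
$X(T)=X(-T)+O(\kappa^{7/2})=2E+O(\kappa^{7/2})$. At $t=T$ this gives
\begin{equation}\label{dist}
\int\Big\{f^2a_z^2+(f^2\eta-\tilde\mu)^2+(fav-\tilde\jmath)^2\Big\}dz
=4E-2X(T)+O(\kappa^{9/2})=O(\kappa^{7/2}).
\end{equation}
In particular $E^-(T)=\|u_-\|^2+O(\kappa^{13/4})$.

For $\ell\ge\ell_0\ge1$ we repeat the argument with $u_+=0$, $u_-=u$, and
$2u\Gamma/L$ in place of $u_+'\Gamma$. Now $\tilde\jmath=0$ in $B$, so only the
continuity equation is used there and $\phi$ may vanish. The $d_2$ term and all
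terms outside $B$ are bounded as before, with constants depending only on $R$.
The remaining contribution to $\dot X$ is
\[
-\frac{2u}L\int_B(1-f^2)\,{\rm Im}(\phi^*\phi_z)\,dz .
\]
By Eq.~(\ref{CS}), its time integral is $O[\kappa(\sqrt{E/L}+E)]$. The integral
(\ref{dist}) taken outside $B$, plus the energy in $B$, is therefore
$O[\kappa^3(\ell^{-1/2}+\kappa^{1/2})]$. The reflection is then almost total.

In both cases the sharing of energy persists for $t>T$ (end of \ref{appB}). We
evaluate $\|u_-\|^2$ by Parseval's formula, and take first $\ell_0$ large and
then $\kappa$ small. This gives our second main result.

\medskip
{\sl As $\kappa\to0$, uniformly over all $U\ge0$ supported in $[-R,R]$ and over
all $t\ge T$,}
\begin{equation}\label{cross}
\frac{E^-(t)}E-{\cal R}\Big(\frac{\kappa L}2\Big)\longrightarrow0,\qquad
{\cal R}(\ell)=\frac{3\pi}8\int_{-\infty}^{+\infty}
\frac{\ell^2q^2}{1+\ell^2q^2}\,\frac{q^2\,dq}{\sinh^2(\pi q/2)} .
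\end{equation}

\medskip
The function $\cal R$ increases from $\frac45\ell^2$ at small $\ell$ to
$1-3/(2\ell)$ at large $\ell$. The reflected fraction therefore vanishes if and
only if $L\sqrt{1-V^2}\to0$. For a strong $\delta$ barrier,
$\ell\simeq\lambda\kappa$.

\section{Conclusion}

We have shown that the quenching of radiation at the speed of sound does not
require a weak obstacle. For any obstacle of finite extent, one length
$\Lambda$ computed from the ground state fixes the leading backward emission,
the leading forward emission and the acceleration of the soliton. When
$\Lambda\neq0$ the forward emission vanishes like $(1-V^2)^{7/2}$, more slowly
than first-order theory suggests. For a repulsive barrier, the product
$L\sqrt{1-V^2}$ decides between transmission and reflection.

These results concern shallow solitons, and they complement the weak-obstacle
formulas of Ref.~\cite{BP} at intermediate velocities. We have identified the
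outgoing soliton by its eigenvalue and have not studied the convergence of its
profile as $t\to\infty$. The radiation of a deep soliton at a strong obstacle
is not covered by our method.

\appendix
\renewcommand{\thesection}{Appendix \Alph{section}}
\renewcommand{\theequation}{\Alph{section}\arabic{equation}}

\section{}\label{appA}
\setcounter{equation}{0}

We derive Eq.~(\ref{err}) from Eq.~(\ref{res}) with a modulated energy of the
type used in Ref.~\cite{LZ}. Let $\phi_a=\sqrt{1+\eta_a}\,e^{iS_a}$, with
$\partial_zS_a=v_a$, and let $w=\phi/\phi_a$. Then
\[
iw_t=-\frac{(\rho_aw_z)_z}{2\rho_a}-iv_aw_z+\sigma w+\Omega w,\qquad
\sigma=\rho_a(|w|^2-1),
\]
where $\Omega=\partial_tS_a+\mu_a$, so that $\Omega_z=F[M_a]$. Put
$J=\rho_a{\rm Im}(w^*w_z)$ and $H=\frac12\int(\rho_a|w_z|^2+\sigma^2)\,dz$.
Since $(\rho_a,v_a)$ satisfies the continuity equation exactly,
\begin{equation}
\sigma_t+(J+v_a\sigma)_z=0,\qquad
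\dot H=-\int\partial_zv_a\Big(\rho_a|w_z|^2+\frac{\sigma^2}2\Big)dz
-\int F[M_a]\,J\,dz .
\end{equation}
The first equation allows us to rewrite the contribution of $W$ as
\[
-\int W_zJ\,dz=-\frac d{dt}\int W\sigma\,dz+\int W_t\,\sigma\,dz
-\int W(v_a\sigma)_z\,dz .
\]
Because $|w|$ is close to 1, we have $\|J\|+\|\sigma\|_{H^1}\lesssim\sqrt H$.
The quantity $\tilde H=H+\int W\sigma\,dz+\|W\|^2$ is comparable to
$H+\|W\|^2$. Since $v_a$ and $\partial_zv_a$ are $O(\kappa^2)$,
\begin{equation}
\frac{d\tilde H}{dt}\lesssim\kappa^2\tilde H
+\big(\|F_1\|+\|W_t\|\big)\tilde H^{1/2} .
\end{equation}
Initially $\tilde H^{1/2}\lesssim e^{-\kappa|t_0|}$. For $t<0$ the growth rate
$O(\kappa^2)$ is dominated by the rate $\kappa$ in Eq.~(\ref{res}). For
$0<t\le T$ it is harmless because $\kappa^2T\ll1$. Gronwall's lemma gives
$\tilde H^{1/2}\lesssim\kappa^4+\kappa^{11/2}T=2\kappa^4$. This implies
Eq.~(\ref{err}), since $|w_z|^2=(\partial_z|w|)^2+|w|^2(v-v_a)^2$.

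\section{}\label{appB}
\setcounter{equation}{0}

We prove Eq.~(\ref{late}) by bounding from below the energy on each side of the
obstacle. Let $\omega(x)=1/(1+e^{-\delta x})$, with $\delta>0$ small and fixed,
and let $\omega_\pm=\omega(\pm z-t/2)$ for $t\ge T$. We cut these weights off
smoothly at $\pm z=t/4$. On their supports $\psi$ obeys the free equation, and
in this appendix $a,\eta,v$ refer to $\psi$. The cutoff and the difference
between $\psi$ and $\phi$ produce errors $O(e^{-ct})$. These are negligible
even after integration over $t\ge T$, and we omit them. Define
\[
e=\tfrac12(a_z^2+a^2v^2+\eta^2),\qquad
{\cal E}_\pm=\int\omega_\pm e\,dz,\qquad P_\pm=\int\omega_\pm^2\,\eta v\,dz .
\]
Clearly ${\cal E}_-\le E^-$ and ${\cal E}_+\le E-E^-$.

The momentum density satisfies $(\eta v)_t+\Pi_z=0$, with
\[
\Pi=\Big(a^2-\frac12\Big)v^2+\frac{\eta^2}2+\Big(1+\frac1{2a^2}\Big)a_z^2
-\frac14\big[\eta-\ln(1+\eta)\big]_{zz}.
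\]
Since $|(\omega^2)'''|\lesssim\delta^2(\omega^2)'$, the last term is absorbed by
the others after two integrations by parts. This gives the monotonicity formula
of Ref.~\cite{BGS},
\begin{equation}\label{mono}
\pm\dot P_\pm=\int(\omega^2)'\,\big(\Pi\mp\tfrac12\eta v\big)\,dz\ge0 .
\end{equation}

{\it Right side.} Let $E_s(P)$ be the energy of the soliton of momentum $P$.
This function is increasing and concave: $E_s'$ is the velocity and
$E_s''=-1/(4\kappa)$. A nonvanishing field with $0<P<\pi$ has $E_0\ge E_s(P)$
\cite{BGSa}. Indeed, with $c=\inf a$,
\[
e-c\,\eta v\ge\frac{\eta_z^2+4\eta^2(a^2-c^2)}{8a^2}
\ge\frac{|\eta\eta_z|\sqrt{a^2-c^2}}{2a^2},
\]
with equality for the soliton of velocity $c$. Thus $E_0-cP$ is at least its
value on that soliton, and concavity gives the claim.

We apply this to the fields $(\omega_+\eta,\omega_+v)$, whose momentum is
$P_+$. Since $\omega'=\delta\omega(1-\omega)$, their energy exceeds
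$\int\omega_+^2e\,dz$ by at most
$O(\delta+\sup|\eta|)\int\omega_+(1-\omega_+)e\,dz$. It is therefore at most
${\cal E}_+$. Using Eq.~(\ref{mono}), we get
\begin{equation}\label{right}
{\cal E}_+(t)\ge E_s(P_+(t))\ge E_s(P_+(T))=E-E^-(T)+O(\kappa^8).
\end{equation}
The last equality follows from Eq.~(\ref{atT}). The first variation of $E_0-VP$
vanishes on the soliton, and the remaining terms are
$\frac12\int[\delta a_z^2+(2\delta a-\delta v)^2]\,dz+O(\kappa^9)=O(\kappa^8)$.
Moreover $P_+(T)$ differs from the momentum of the soliton by $O(\kappa^5)$, so
$E_s$ differs from its tangent by $O(\kappa^9)$.

Equation (\ref{right}) also shows that the energy in $z<t/2$ is at most
$2(E-{\cal E}_+)=O(\kappa^5)$. In particular ${\cal E}_-=O(\kappa^5)$.

{\it Left side.} The energy of the reflected wave exceeds the modulus of its
momentum by $O(\kappa^7)$, which is too much for our purpose. We remove this
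excess with one more conservation law. It is written in Miura-type variables,
of the kind used in Ref.~\cite{HZ}. For $z<-t/4$ we put
\[
\psi=(1+p+iq)\,e^{i\alpha},\qquad\alpha_z=2q ,
\]
with $p$ and $q$ real. If $1+p+iq=ae^{i\varphi}$, this means
$\varphi_z+2a\sin\varphi=v$. By contraction, this equation has a unique small
$H^1$ solution on the half-line. Multiplying it by $\omega_-\varphi$ and
integrating, one finds
\begin{equation}\label{nu}
\int\varpi\,\nu\,dz\lesssim\int\varpi\,e\,dz,\qquad\nu=p^2+q^2+p_z^2+q_z^2 ,
\end{equation}
for $\varpi=\omega_-$. The same argument applies to
$\varpi=\omega_-(1-\omega_-)$.

Substitution in the free equation shows that $d=\alpha_t+\eta+2q^2-p_z$
satisfies $d_z=-2(1+p)d$. Since $d$ is square integrable at $-\infty$, it
vanishes. The free equation then reads
\[
p_t=-\big(q+\tfrac12q_z+pq\big)_z,\qquad
q_t=\big(\tfrac12p_z-p-\tfrac12p^2-\tfrac32q^2\big)_z .
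\]
It follows that $Q_t+\Sigma_z=0$, with
\begin{equation}
Q=2(p^2+q^2),\qquad\Sigma=2(pq_z-qp_z+2pq+2p^2q+2q^3).
\end{equation}
Let $Y=-\int\omega_-^2(2\eta v+Q)\,dz$. Then
$\dot Y=\int(\omega^2)'(2\Pi+\Sigma+\eta v+\frac12Q)\,dz$. To linear order
$\eta=2p$ and $v=2q+q_z$. With $n=p+q$ this gives
\begin{align}
2\Pi+\Sigma+\eta v+\tfrac12Q&\cong
\tfrac12(q_z+2n)^2+2(p_z-n)^2+\tfrac12q_z^2+p_z^2+p^2+q^2,\label{sq1}\\
e+2\eta v+Q&\cong\big[2n+\tfrac12(q_z-p_z)\big]^2+\tfrac14n_z^2 .\label{sq2}
\end{align}
Here $\cong$ means equality up to cubic terms $O[(|p|+|q|)\nu]$ and up to $z$
derivatives of terms $O(p^2+q^2)$. The latter gain a factor $\delta$ when
integrated by parts against the weight.

The right side of Eq.~(\ref{sq1}) is at least $\nu/2$, so $\dot Y\ge0$. Now
integrate Eq.~(\ref{sq2}) against $\omega_-^2$. By Eq.~(\ref{nu}), the
derivative terms are smaller than $\int\omega_-(1-\omega_-)e\,dz$. By the
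Sobolev inequality, the cubic terms are
$O({\cal E}_-^{3/2})=O(\kappa^{15/2})$. Hence
${\cal E}_-\ge Y-O(\kappa^{15/2})$.

At $t=T$, Eq.~(\ref{atT}) gives $p=\frac12r'$ and $q=-\frac12r'+\frac14r''$, up
to $O(\kappa^4)$ in $H^1$. The squares in Eq.~(\ref{sq2}) then integrate to
$O(\kappa^8)$. So do the derivative terms, because the reflected wave is far
from $z=-T/2$. Therefore $Y(T)=E^-(T)+O(\kappa^{15/2})$, and
\begin{equation}\label{left}
{\cal E}_-(t)\ge Y(T)-O(\kappa^{15/2})\ge E^-(T)-O(\kappa^{15/2}).
\end{equation}
Equations (\ref{right}) and (\ref{left}) prove Eq.~(\ref{late}).

For Section \ref{opaque}, Eq.~(\ref{mono}) is enough, and it holds uniformly in
$U$. By Eq.~(\ref{dist}), $P_+(T)$ and $-P_-(T)$ equal the energies on the two
sides, up to $O(\kappa^{13/4})$. For $\ell\ge\ell_0$ the error is
$O[\kappa^3(\ell^{-1/4}+\kappa^{1/4})]$ instead. Since $e\ge a|\eta v|$, we
have ${\cal E}_\pm(t)\ge\pm P_\pm(T)-O(\kappa^{9/2})$. Energy conservation then
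fixes $E^-(t)$ to the same accuracy for all $t\ge T$.

\section{}\label{appC}
\setcounter{equation}{0}

Here we establish the properties of the eigenvalue used in the text. With
$\chi=e^{iS/2+i\pi/4}(y_1+iy_2)$ and $y_1,y_2$ real, Eq.~(\ref{ZS}) becomes the
self-adjoint problem
\begin{equation}\label{Dirac}
\zeta y_1=y_2'+(\tfrac12v+a)\,y_1,\qquad\zeta y_2=-y_1'+(\tfrac12v-a)\,y_2 .
\end{equation}
Its eigenvalues in $(-1,1)$ are isolated and simple. We normalize $\|\chi\|=1$.

{\it Analyticity.} Put $x=\kappa(z-\bar z)$, $\zeta=\sqrt{1-\kappa^2k^2}$ and
$A=\kappa^{-2}{\rm diag}(a-1+\frac12v,\;1-a+\frac12v)$. Inverting the constant
part of Eq.~(\ref{Dirac}) gives
\begin{equation}\label{BS}
y(x)=-\int\frac{e^{-k|x-x'|}}{2k}
\begin{pmatrix}1+\zeta&-\kappa k\sgn(x-x')\\ \kappa k\sgn(x-x')&\zeta-1
\end{pmatrix}A(x')\,y(x')\,dx' .
\end{equation}
This Hilbert-Schmidt operator is analytic in $\kappa$, $k$ and $A\in L^2(dx)$,
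including at $\kappa=0$. There Eq.~(\ref{BS}) reduces to
$-y_1''+2A_{11}y_1=-k^2y_1$. For the soliton, $A\to{\rm diag}(-s,0)$ as
$\kappa\to0$. The limiting operator has the algebraically simple eigenvalue
$2/[k(k+1)]$, with $y_1=\sech^kx$, and this crosses 1 with nonzero slope at
$k=1$. By the implicit function theorem, $k$ is an analytic function of
$(\kappa,A)$ in a fixed neighborhood of the limit. By Eqs.~(\ref{Ma}) and
(\ref{err}), $A$ stays in this neighborhood for $t_0\le t\le T$, which defines
$\zeta(t)$ on that interval. The perturbation $\delta\eta$ of Eq.~(\ref{atT})
adds ${\rm diag}(-\epsilon s'',0)$ to $A$, which gives Eq.~(\ref{Sch}).

{\it First variation.} On the soliton, $y_1^2+y_2^2=-\eta_s/(2\kappa)$ and
$y_1^2-y_2^2=(y_1^2+y_2^2)V/a$. First-order perturbation theory in
Eq.~(\ref{Dirac}) gives
\[
\delta\big[\tfrac43(1-\zeta^2)^{3/2}\big]=-4\kappa V\delta\zeta
=V\int(\eta_s\,\delta v+2av_s\,\delta a)\,dz=V\delta P=\delta E_0 .
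\]
The first variation of the functional (\ref{func}) therefore vanishes exactly.

{\it Localization.} Let $t\ge T$ and $\frac12\le k\le2$, and let $x_0$
correspond to $z=t/2$. The norm of $A$ is $O(1)$ by energy conservation. Its
norm on $x<x_0$ is $O(\kappa)$ by \ref{appB}. Multiply Eq.~(\ref{BS}) by
$\min[N,\exp(\frac14\max(x_0-x,0))]$ and take the supremum. By the
Cauchy-Schwarz inequality, the region $x'<x_0$ contributes $O(\kappa)$ times
this supremum, and the region $x'>x_0$ contributes $O(\kappa^{1/2})$. Letting
$N\to\infty$, we obtain
\begin{equation}\label{loc}
|\chi(z)|^2\lesssim\kappa\exp\big[-\tfrac12\kappa\max(\tfrac12t-z,0)\big].
\end{equation}
The bound state thus stays on the transmitted side. The same bound holds along
the linear interpolation between $(a,v)$ at time $T$ and its truncation by
$\vartheta_+$. By the Hellmann-Feynman formula, the truncation changes $\zeta$
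by $O(e^{-\kappa T/4})$.

{\it Convergence.} The Hellmann-Feynman formula also gives
$\dot\zeta={\rm Re}\int i\phi_t\,\chi^{*2}dz$. The free part of
Eq.~(\ref{phi}) is isospectral \cite{ZS} and does not contribute. This can be
checked by integrating by parts with $(\chi^2)_z=2i\zeta\chi^2+2\phi|\chi|^2$
and $(|\chi|^2)_z=2{\rm Re}(\phi\chi^{*2})$. Since $\|e^{2|z|}G\|\lesssim1$,
Eq.~(\ref{loc}) gives
\[
|\dot\zeta|\le\int|G|\,|\chi|^2dz\lesssim\kappa\,e^{-\kappa t/4}\qquad(t\ge T).
\]
Hence $k$ never leaves $[\frac12,2]$, and $\zeta(t)$ converges to a limit
$\Vout=\zeta(T)+O(e^{-\kappa T/4})$. As $\kappa T=\kappa^{-1/2}$, this error is
smaller than any power of $\kappa$.

\end{document}
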